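# The maximal breakdown value of affine equivariant location estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the highest finite-sample breakdown value that an affine equivariant location estimator can guarantee on samples in general position, for every dimension $k\ge2$ and every sample size $n>k$. For $n\ge 3k$ it equals
$$\frac1n\min\Big\{\Big\lfloor \frac{n+1}{2}\Big\rfloor,\ \Big\lceil \frac{2n}{3}\Big\rceil-k\Big\}.$$
In particular, Donoho's bound for translation equivariant estimators is attained by an affine equivariant estimator whenever $n\ge 6k-2$. This answers the question discussed by Rousseeuw (2005). We also find the exact optimum under Rousseeuw's convex hull conditions, and for samples with at most $d$ points on any hyperplane.

## 1. Background

A *sample* is an $n$-tuple $X=(x_1,\dots,x_n)$ of points of $\mathbb R^k$, where $n>k\ge2$. An *estimator* is a permutation invariant map $T$ from samples to $\mathbb R^k$ such that $T(gX)=gT(X)$ for every invertible affine map $g$.

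Let $\operatorname{bd}(T,X)$ be the least $m$ such that $T$ is unbounded on the samples that differ from $X$ in at most $m$ entries. The replacement points are arbitrary. The finite-sample breakdown value is $\operatorname{bd}(T,X)/n$.

For $k\le d<n$, let $\mathcal X_d$ be the set of samples with at most $d$ entries on any affine hyperplane. Equivalently, any $d+1$ entries affinely span $\mathbb R^k$. Thus $\mathcal X_k$ consists of the samples in *general position*.

For $1\le j\le d$, consider the following condition, introduced by Rousseeuw (2005) for $d=k$.

> **(C$_j$)** If $X\in\mathcal X_d$, $u$ is a unit vector, and the ordered values of the $u'x_i$ satisfy $\xi_1=\dots=\xi_j<\xi_{j+1}\le\dots\le\xi_n$, then $u'T(X)\ge \xi_j+\alpha$. Here $\alpha>0$ depends on $(X,u)$ only through $\xi_1,\dots,\xi_n$.

These conditions keep the estimate away from the boundary of the convex hull of the data.

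To my knowledge, the best previous results are the following.

**Upper bounds.** Translation equivariance gives $\operatorname{bd}(T,X)\le\lfloor (n+1)/2\rfloor$ at every sample (Donoho 1982; Lopuhaä and Rousseeuw 1991). Theorem 1 of Rousseeuw (2005) gives $\operatorname{bd}(T,X)\le\lfloor (n-h+1)/2\rfloor$ in general position, provided $T$ satisfies (C$_h$) with $1\le h\le k$. Davies and Gather (2005, §5.1) note that there are samples, such as the vertices of a simplex, at which the breakdown value cannot exceed $1/(k+1)$.

**Constructions.** In general position, the count $\lfloor (n-k+1)/2\rfloor$ is attained by the MVE and MCD (Rousseeuw 1984), by S-estimators (Davies 1987), and by a modified Stahel–Donoho estimator (Tyler 1994; Gather and Hilker 1997). The highest published count is $\lfloor (n-k+2)/2\rfloor$, for the projection median of Zuo (2003); see also the remark in Section 5. Zuo (2004) reaches Donoho's bound under a weaker definition of breakdown, in which all contaminating points coincide. Davies and Gather attain the value $1/2$ at some special samples and describe the general gap as open (2005, §5.1 and Rejoinder, §4; see also their 2007 paper).

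## 2. Results

Fix $2\le k\le d<n$ and $0\le h\le d$. Let $\mathcal T_h$ be the class of estimators satisfying (C$_1$), …, (C$_h$). In particular, $\mathcal T_0$ is the class of **all** affine equivariant estimators, and the classical problem is the case $d=k$, $h=0$.

For an integer $1\le m<n$, put
$$r=\max\Big\{2,\Big\lceil\frac{n-h}{m}\Big\rceil\Big\},\qquad t=2m+d-n .$$
Writing $x_+=\max\{x,0\}$, call $m$ *critical* if both of the following hold:
$$n\le km+\max\{m,h\},\tag{1}$$
$$(rm-n)_+\le\binom r2\,t.\tag{2}$$

The integer $m=\lceil (n-h)/2\rceil=\lfloor (n-h+1)/2\rfloor$ is critical, because then $r=2$, $n\le 2m+h$ and $t\ge(2m-n)_+$. Let $B=B(n,k,d,h)$ be the least critical integer.

**Theorem 1.**

(a) There is an estimator $T^*\in\mathcal T_h$, always lying in the convex hull of the data, such that $\operatorname{bd}(T^*,X)\ge B$ for every $X\in\mathcal X_d$.

(b) There is a sample $X^*\in\mathcal X_d$ such that $\operatorname{bd}(T,X^*)\le B$ for every $T\in\mathcal T_h$.

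Consequently
$$\max_{T\in\mathcal T_h}\ \min_{X\in\mathcal X_d}\operatorname{bd}(T,X)=\min_{X\in\mathcal X_d}\ \max_{T\in\mathcal T_h}\operatorname{bd}(T,X)=B .$$

**Corollary 2.**

(a) If $n\ge3d$, then
$$B=\min\Big\{\Big\lfloor\frac{n-h+1}2\Big\rfloor,\ \Big\lceil\frac{2n}3\Big\rceil-d\Big\}.$$

(b) If $n\ge 6d-3h-2$, then $B=\lfloor (n-h+1)/2\rfloor$.

(c) An affine equivariant estimator attaining Donoho's bound $\lfloor (n+1)/2\rfloor$ at every sample in general position exists if and only if
$$n\ge 6k-2,\qquad\text{or}\qquad n=6k-4,\qquad\text{or}\qquad (n,k)=(4,2).$$

So Rousseeuw's bound is sharp for every $h$ once $n\ge6k-3h-2$, at all samples in general position simultaneously. For smaller $n$, Theorem 1 gives the exact worst-case value. This can be much lower than his bound, even with no convex hull condition.

For example, take $k=d=10$ and $h=0$. For $n=60$, the earlier formulas leave the range 26 to 30, and the answer is 30. For $n=45$, they leave the range 18 to 23, and the answer is 20.

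Outside general position the gain persists asymptotically. If $h=0$ and $d/n\to\Delta<1/3$, the optimal breakdown value tends to $\min\{1/2,\ 2/3-\Delta\}$. The value inherited from scatter estimators is $(1-\Delta)/2$.

The next theorem shows that attaining Donoho's bound is compatible with continuity and with full asymptotic efficiency.

**Theorem 3.** Fix $k\ge2$. For $n\ge6k-2$, let $d_n=\lfloor (n+2)/6\rfloor$ and let $U_n$ be any estimator. There are estimators $T_n$ with the following properties.

(a) $\operatorname{bd}(T_n,X)=\lfloor (n+1)/2\rfloor$ for every $X\in\mathcal X_{d_n}$, and hence for every $X$ in general position.

(b) If $U_n$ is continuous on $\mathcal X_{d_n}$, so is $T_n$.

(c) Suppose the observations are i.i.d. from a law that gives mass zero to every hyperplane, and the sequence $U_n$ is almost surely bounded. Then almost surely $T_n=U_n$ for all large $n$.

### Notation and tools

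Write $[n]=\{1,\dots,n\}$. The definition of $r$ gives $(r-1)m<n$ and $rm\ge n-h$. Hence
$$(rm-n)_+<m,\qquad (n-rm)_+\le h.\tag{3}$$

The proof of Theorem 1 uses three classical results.

* **Helly's theorem.** A finite family of convex sets in $\mathbb R^k$ has a common point if every subfamily of at most $k+1$ members has one.
* **The centroid inequality** (Bonnesen and Fenchel 1934). Let $K\subset\mathbb R^k$ be nonempty, compact and convex, with centroid $c$ taken within its affine hull. Then $u'c\ge\frac k{k+1}\min_Ku'x+\frac1{k+1}\max_Ku'x$ for every $u$.
* **Rado's theorem** (Rado 1942). Suppose that subspaces $W_1,\dots,W_p$ of a finite-dimensional vector space satisfy $\dim\sum_{i\in J}W_i\ge|J|$ for all $J\subseteq[p]$. Then there are linearly independent vectors $w_i\in W_i$, $i\in[p]$.

## 3. The estimators: proof of Theorem 1(a)

If $B=1$, take the sample mean, which satisfies every (C$_j$). Otherwise $m=B-1$ is not critical, so (1) or (2) fails. In each case we construct $T\in\mathcal T_h$ with $\operatorname{bd}(T,X)>m$ on $\mathcal X_d$. Put $q=n-m$.

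### 3.1 The case where (2) fails

This is the main construction. The MVE and MCD select one $q$-subset of the data. We select several, in such a way that at least one of them stays bounded, and then average the points they have in common. There is no need to know which one is bounded.

First note that $q\ge d+1$. Otherwise $t\ge m$, and (2) would follow from (3).

**Lemma 4.** Suppose (2) fails. Let $\mathcal A$ be a nonempty family of $q$-subsets of $[n]$, any two of which share at most $d$ elements. Then at least $h+1$ elements belong to all members of $\mathcal A$.

*Proof.* If $\mathcal A$ has one member, use $q\ge d+1\ge h+1$. Suppose it has at least two members, and at most $h$ common elements.

The complements of the members have size $m$ and cover at least $n-h$ elements, so there are at least $r$ of them. The complements of distinct $A,A'\in\mathcal A$ share $2m-n+|A\cap A'|\le t$ elements. In particular $t\ge0$. Bonferroni's inequality, applied to $r$ of the complements, gives $n\ge rm-\binom r2t$. These two inequalities together are (2), a contradiction. ∎

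Let $Y=(y_1,\dots,y_n)$ be an arbitrary sample. For $A\subseteq[n]$ with $|A|\ge k+1$, let $V_Y(A)$ be the largest $k$-dimensional volume of a simplex with vertices among the $y_i$, $i\in A$.

Call a set $A$ with $|A|\ge d+1$ *regular* if $V_Y(J)>0$ for every $(d+1)$-subset $J\subseteq A$. For regular $A$, define
$$\kappa_Y(A)=\frac{V_Y(A)}{\min\{V_Y(J):J\subseteq A,\ |J|=d+1\}}\ \ge 1 .$$
Regularity and $\kappa_Y(A)$ are affine invariant and depend only on the points indexed by $A$.

**The estimator.** If no $q$-set is regular, let $T(Y)$ be the sample mean. Otherwise proceed as follows.

1. List the regular $q$-sets in nondecreasing order of $\kappa_Y$.
2. Go through the list. *Keep* a set if it shares at most $d$ indices with each set kept before it.
3. Let $S$ be the intersection of the kept sets, and form $\bar y_S=|S|^{-1}\sum_{i\in S}y_i$.

By Lemma 4, $|S|\ge h+1$. Define $T(Y)$ as the average of $\bar y_S$ over all ways of breaking ties in step 1. Then $T$ is permutation invariant and affine equivariant, and it lies in the convex hull of the data.

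Let $1\le j\le h$. In the situation of (C$_j$), every such $S$ contains a point whose projection is at least $\xi_{j+1}$. So (C$_j$) holds with $\alpha=(\xi_{j+1}-\xi_j)/n$, and $T\in\mathcal T_h$.

**Lemma 5.** Let $S$ be produced by the procedure, let $i\in S$, and let $G$ be any regular $q$-set. Then there is a $(k+1)$-subset $I\subseteq G$ with
$$y_i=\sum_{l\in I}\lambda_ly_l,\qquad\sum_{l\in I}\lambda_l=1,\qquad|\lambda_l|\le\kappa_Y(G).$$

*Proof.* There is a kept set $A$ with $|A\cap G|\ge d+1$ and $\kappa_Y(A)\le\kappa_Y(G)$. Indeed, if $G$ was kept, take $A=G$. If not, take an earlier kept set that caused its rejection. Since $S\subseteq A$, we have $i\in A$.

Choose a $(d+1)$-subset $J\subseteq A\cap G$, and a $(k+1)$-subset $I\subseteq J$ with $V_Y(I)=V_Y(J)>0$. Let $\lambda_l$ be the barycentric coordinates of $y_i$ with respect to $(y_l)_{l\in I}$.

By Cramer's rule, $|\lambda_l|V_Y(I)$ is the volume of the simplex obtained by replacing $y_l$ with $y_i$. All vertices of that simplex are indexed by $A$. Hence
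$$|\lambda_l|\le V_Y(A)/V_Y(J)\le\kappa_Y(A)\le\kappa_Y(G).\qquad∎$$

Now let $X\in\mathcal X_d$, and let $Y$ differ from $X$ in at most $m$ entries. The two samples agree on some $q$-set $G$. This set is regular, and $\kappa_Y(G)=\kappa_X(G)\le\kappa_X([n])$. Since $T(X)$ lies in the convex hull of $X$, Lemma 5 gives
$$\|T(Y)-T(X)\|\le(k+1)\,\kappa_X([n])\operatorname{diam}(X).\tag{4}$$
The right side does not depend on $Y$, so $\operatorname{bd}(T,X)>m$.

### 3.2 The case where (1) fails

Now $n>km+\max\{m,h\}$, and the classical halfspace depth argument suffices (compare Donoho and Gasko 1992). Put
$$K(Y)=\bigcap_{|A|=q}\operatorname{conv}\{y_i:i\in A\}.$$
Each set in this intersection contains all but at most $m$ of the data points. Since $n>(k+1)m$, any $k+1$ of the sets share a data point. By Helly's theorem, $K(Y)\neq\varnothing$.

Let $T(Y)$ be the centroid of $K(Y)$. This defines an estimator lying in the convex hull of the data. If $Y$ differs from $X$ in at most $m$ entries, then $K(Y)\subseteq\operatorname{conv}(X)$. Hence $\operatorname{bd}(T,X)>m$.

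To verify (C$_j$) for $1\le j\le h$, add the halfspace $\{x:u'x\ge\xi_{j+1}\}$ to the family defining $K(X)$. This halfspace omits $j$ data points. Any $k+1$ members of the enlarged family together omit at most $km+\max\{m,j\}<n$ data points. So Helly's theorem gives $\max_{K(X)}u'x\ge\xi_{j+1}$. Also $\min_{K(X)}u'x\ge\xi_j$. The centroid inequality now yields (C$_j$) with $\alpha=(\xi_{j+1}-\xi_j)/(k+1)$.

This completes the proof of Theorem 1(a). ∎

## 4. The extremal sample: proof of Theorem 1(b)

Let $m$ be critical. We construct $X^*\in\mathcal X_d$ with $\operatorname{bd}(T,X^*)\le m$ for all $T\in\mathcal T_h$.

Like Davies (1987) and Rousseeuw (2005), we use affine maps that fix a hyperplane, but here we use $r$ hyperplanes at once. The underlying simplex obstruction appears in Davies and Gather (2005, §5.1), and Chen and Cherapanamjeri (2023) prove a related $1/(k+1)$ barrier for Mahalanobis error.

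The smallest new case illustrates the idea. Take a triangle $p_1p_2p_3$ in the plane and a short vector $v$ parallel to none of its sides. Let $X_\varepsilon$ consist of the six points $p_a$ and $p_a+\varepsilon v$. The four points along any one side form a parallelogram, which is an affine image of the corresponding parallelogram in $X_1$. If $T$ resists two replacements at $X_1$, then $T(X_\varepsilon)$ must lie within $O(\varepsilon)$ of all three side lines, which is impossible.

For the general case, put
$$E=(rm-n)_+,\qquad j=(n-rm)_+ .$$
By (3), $E<m$ and $j\le h$. Moreover,
$$r\le k+1,\qquad\text{and}\qquad r\le k\ \text{ if } j>0.\tag{5}$$
To see this, use (1). Either $n-h\le km$, which gives $r\le k$, or $n\le(k+1)m$. In the second case $r\le k+1$, and $r=k+1$ forces $j=0$.

### Step 1. The sets to be replaced

By (2), we can choose integers $0\le t_{ab}\le t$, one for each unordered pair $\{a,b\}$ of distinct elements of $[r]$, with sum $E$. Partition $[n]$ into the following blocks:

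* a block $P_{ab}$ of size $t_{ab}$ for each pair $\{a,b\}$;
* a block $P_a$ of size $m-\sum_{b\ne a}t_{ab}\ge m-E\ge1$ for each $a\in[r]$;
* a block $P_0$ of size $j$.

The sizes add up to $E+(rm-2E)+j=n$, as required.

Put $R_a=P_a\cup\bigcup_{b\ne a}P_{ab}$. Then $|R_a|=m$, and $|R_a\cup R_b|\ge2m-t=n-d$ for $a\ne b$. Each $R_a$ contains an element that lies in no other $R_b$. Therefore
$$\Big|\bigcup_{a\in D}R_a\Big|\ge n-d+|D|-2\qquad\text{for } D\subseteq[r],\ |D|\ge2.\tag{6}$$

### Step 2. The hyperplanes

Let $e_1,\dots,e_k$ be the standard basis. For $a<r$, put $f_a(x)=e_a'x$. Define $f_r$ and a vector $v$ as follows, which is possible by (5):

* If $j=0$, put $f_r=1-\sum_{a<r}f_a$ and $v=e_1+\dots+e_{r-1}$.
* If $j>0$, put $f_r(x)=e_r'x$ and $v=e_1+\dots+e_{r-1}-(r-1)e_r$.

In both cases $f_1,\dots,f_r$ are linearly independent affine functions, and
$$f_a(x+zv)=f_a(x)+c_az,\qquad (c_1,\dots,c_r)=(1,\dots,1,-(r-1)).$$
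Note that each $c_a$ is nonzero and $\sum_ac_a=0$.

For $i\in[n]$, let $D_i=\{a:i\notin R_a\}$, and define
$$F_i=\{p:f_a(p)=0\text{ for all }a\in D_i\},\qquad F_i^+=\{p\in F_i:f_a(p)>0\text{ for all }a\notin D_i\}.$$
Then $F_i^+$ is a nonempty, relatively open subset of the affine space $F_i$. When $j=0$, nonemptiness uses $D_i\ne[r]$, which holds because $P_0$ is empty.

### Step 3. The sample

**Lemma 6.** There are $p_i\in F_i^+$ and $z_i\in\mathbb R$ such that
$$X_\varepsilon=(p_i+\varepsilon z_iv)_{i\in[n]}$$
belongs to $\mathcal X_d$ for $\varepsilon=1$ and for all sufficiently small $\varepsilon>0$.

*Proof.* Write $f_a(x)=\hat f_a(1,x)$, where the $\hat f_a$ are independent linear forms on $\mathbb R^{k+1}$. For $D\subseteq[r]$, let $N(D)$ be the common kernel of the $\hat f_a$ with $a\in D$. In suitable coordinates these are coordinate subspaces, so
$$\dim N(D)=k+1-|D|,\qquad N(D)+N(D')=N(D\cap D').$$
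Since $F_i\ne\varnothing$, the vectors $(1,p+zv)$ with $p\in F_i$ and $z\in\mathbb R$ span
$$W_i=N(D_i)+\mathbb R\,(0,v).$$

We claim that
$$\dim\sum_{i\in J}W_i+(d-k)\ge|J|\qquad\text{whenever }1\le|J|\le d+1.\tag{7}$$
Put $D=\bigcap_{i\in J}D_i$, so that $\sum_{i\in J}W_i=N(D)+\mathbb R(0,v)$. If $D\neq\varnothing$, then $(0,v)\notin N(D)$, because all $c_a\ne0$.

If $|D|\le1$, the sum has dimension $k+1$, and (7) follows. If $|D|\ge2$, the sum has dimension $k+2-|D|$. In that case $J$ is disjoint from $\bigcup_{a\in D}R_a$, so (6) gives $|J|\le d+2-|D|$. This proves (7).

Fix a $(d+1)$-subset $I\subseteq[n]$. By (7), Rado's theorem applies to the subspaces $W_i\oplus\mathbb R^{d-k}$, $i\in I$, and yields a basis of $\mathbb R^{k+1}\oplus\mathbb R^{d-k}$. The projections of these basis vectors span $\mathbb R^{k+1}$. So there are a $(k+1)$-subset $I'\subseteq I$ and vectors $w_i\in W_i$, $i\in I'$, with nonzero determinant. By multilinearity of the determinant, the polynomial
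$$\Phi_I(p,z)=\det\big((1,p_i+z_iv)\big)_{i\in I'}$$
is not identically zero on the affine space $\prod_{i=1}^n(F_i\times\mathbb R)$.

The product of all the $\Phi_I$ is a nonzero polynomial. It is therefore nonzero at some point $(p,z)$ of the nonempty open set $\prod_i(F_i^+\times\mathbb R)$. Each $\Phi_I(p,\varepsilon z)$ is a polynomial in $\varepsilon$ that is nonzero at $\varepsilon=1$, so it has finitely many roots. Whenever none of these polynomials vanishes, any $d+1$ entries of $X_\varepsilon$ affinely span $\mathbb R^k$. ∎

### Step 4. Breakdown

Let $X^*=X_1$. Suppose that $T\in\mathcal T_h$ and $\operatorname{bd}(T,X^*)>m$. For $a\in[r]$ and $\varepsilon>0$, define
$$g_{a,\varepsilon}(x)=x-(1-\varepsilon)\frac{f_a(x)}{c_a}\,v .$$
This affine map fixes the hyperplane $\{f_a=0\}$ pointwise and multiplies the transversal direction $v$ by $\varepsilon$. It is therefore invertible, and $f_a\circ g_{a,\varepsilon}=\varepsilon f_a$.

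If $i\notin R_a$, then $f_a(p_i)=0$, so $g_{a,\varepsilon}(p_i+z_iv)=p_i+\varepsilon z_iv$. Hence $g_{a,\varepsilon}^{-1}X_\varepsilon$ agrees with $X^*$ outside the $m$-set $R_a$. By assumption, $T(g_{a,\varepsilon}^{-1}X_\varepsilon)$ is bounded uniformly in $\varepsilon$. Equivariance gives
$$f_a\big(T(X_\varepsilon)\big)=\varepsilon\, f_a\big(T(g_{a,\varepsilon}^{-1}X_\varepsilon)\big)=O(\varepsilon).$$
With $f=f_1+\dots+f_r$, it follows that
$$f\big(T(X_\varepsilon)\big)\to0\qquad\text{as }\varepsilon\downarrow0.\tag{8}$$

If $j=0$, then $f\equiv1$, which contradicts (8).

If $j>0$, then $f(x)=\sqrt r\,u'x$ for the unit vector $u=(e_1+\dots+e_r)/\sqrt r$, and $u'v=0$. The projections of $X_\varepsilon$ on $u$ are therefore the numbers $u'p_i$, which do not depend on $\varepsilon$. They are zero for the $j$ indices in $P_0$ and positive for all other indices. Since $j\le h$, condition (C$_j$) applies. It gives $u'T(X_\varepsilon)\ge\alpha>0$ for all small $\varepsilon$, with $\alpha$ independent of $\varepsilon$. This again contradicts (8).

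Thus $\operatorname{bd}(T,X^*)\le m$. Taking $m=B$ proves Theorem 1(b). ∎

## 5. Proof of Corollary 2

**(a)** Since $\lceil (n-h)/2\rceil$ is critical, it suffices to show that an integer $1\le m<\lceil (n-h)/2\rceil$ is critical exactly when $m\ge2n/3-d$. For such $m$ we have $r\ge3$.

Either property implies $m\ge n/3$. Indeed, criticality gives $t\ge0$, so $m\ge(n-d)/2\ge n/3$; and $2n/3-d\ge n/3$.

For $m\ge n/3$, condition (1) holds and $r=3$. Condition (2) then reads $3m-n\le3(2m+d-n)$, which is $m\ge2n/3-d$.

**(b)** If $h=d$, every $m<\lceil (n-d)/2\rceil$ has $t<0$ and is not critical. If $h<d$, the hypothesis gives $n\ge3d$ and
$$\Big\lceil \frac{n-h}2\Big\rceil-1\le\frac{n-h-1}2<\frac{2n}3-d .$$
Now apply (a).

**(c)** Take $d=k$ and $h=0$. We must decide when $B=\lceil n/2\rceil$.

For $n\ge3k$, part (a) shows that this happens exactly when $\lceil n/2\rceil-1<2n/3-k$. This means $n\ge6k-1$ for odd $n$, and $n\ge6k-4$ for even $n$. All these values do satisfy $n\ge 3k$.

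For $5\le n<3k$, take $m=\lceil n/3\rceil<n/2$. Then (1) holds, $r=3$ and $m>2n/3-k$. So $m$ is critical, and $B<\lceil n/2\rceil$.

For $n\le4$ we have $\lceil n/2\rceil=2$, and $m=1$ is critical exactly when $n=k+1$. This leaves only $(n,k)=(4,2)$. ∎

**Remark.** Let $d=k$, $h=0$ and $n=2m+k$, where $m\ge2$ divides $k$. Then $t=0$, $rm=n$ and (1) holds, so $m$ is critical. Hence $B\le m<\lfloor (n-k+2)/2\rfloor$. At these sample sizes, all at most $3k$, no estimator has the count $\lfloor (n-k+2)/2\rfloor$ at every sample in general position. The formula quoted for the projection median must therefore be read with a restriction on $n$ or on the sample. The six-point example of Section 4 is the smallest instance.

## 6. Proof of Theorem 3

Take $d=d_n\ge k$, $h=0$, $m=\lceil n/2\rceil-1$ and $q=n-m>n/2$. Since $n\ge 6d-2$, Corollary 2(b) shows that $m$ is not critical. Since $n\ge10$, we have $n\le3m$, so (1) holds. Thus (2) fails, and Section 3.1 applies.

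**Construction.** If $Y$ has no regular $q$-set, put $T_n(Y)=U_n(Y)$. Otherwise let $A$ range over the regular $q$-sets, and define
$$\Sigma_A=\sum_{i\in A}(y_i-\bar y_A)(y_i-\bar y_A)',\qquad\rho_A(\theta)=\big\{(\theta-\bar y_A)'\Sigma_A^{-1}(\theta-\bar y_A)\big\}^{1/2}.$$
Each $\Sigma_A$ is positive definite, and taking a trace gives
$$\sum_{i\in A}\rho_A(y_i)^2=k.\tag{9}$$

Put $\omega_A=\kappa_Y(A)^{-2}$. The function $Q(\theta)=\sum_A\omega_A\rho_A(\theta)^2$ has the unique minimizer
$$\widetilde T(Y)=\Big(\sum_A\omega_A\Sigma_A^{-1}\Big)^{-1}\sum_A\omega_A\Sigma_A^{-1}\bar y_A .$$
Define
$$T_n(Y)=\gamma\, U_n(Y)+(1-\gamma)\,\widetilde T(Y),\qquad\gamma=\frac1{\max\{1,\ \max_A\rho_A(U_n(Y))\}}.$$
This map is permutation invariant and affine equivariant.

**(a)** Take any index $i$ in a set $S$ produced in Section 3.1. By Lemma 5, (9) and the triangle inequality,
$$\rho_A(y_i)\le(k+1)\sqrt k\,\kappa_Y(A)\qquad\text{for every regular $q$-set }A.$$
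Hence $Q(\widetilde T(Y))\le Q(y_i)\le L^2$, where $L=(k+1)\sqrt{k\binom nm}$. In particular, $\rho_G(\widetilde T(Y))\le L\,\kappa_Y(G)$ for every regular $q$-set $G$. By convexity of $\rho_G$ and the choice of $\gamma$,
$$\rho_G(T_n(Y))\le1+L\,\kappa_Y(G).$$

Suppose $Y$ agrees with $X\in\mathcal X_d$ on a $q$-set $G$. Then this inequality confines $T_n(Y)$ to a bounded ellipsoid determined by $X$ and $G$. There are finitely many $G$, so $\operatorname{bd}(T_n,X)\ge m+1=\lfloor (n+1)/2\rfloor$. Donoho's bound gives equality.

**(b)** On $\mathcal X_d$ every $q$-set is regular, and $\bar y_A$, $\Sigma_A^{-1}$ and $\kappa_Y(A)$ are continuous in $Y$. So $T_n$ is continuous there if $U_n$ is.

**(c)** Let $P$ be the law of the observations. There is $\eta>0$ such that every slab $\{x:|u'x-s|\le\eta\}$ with $\|u\|=1$ has $P$-mass at most $1/8$. Otherwise there would be slabs of mass above $1/8$ with widths tending to zero. Their offsets $s$ would be bounded, so a subsequence of the pairs $(u,s)$ would converge. The limiting hyperplane would have mass at least $1/8$, a contradiction. Also choose $M$ with $P(\|x\|>M)\le1/8$.

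Slabs form a Vapnik–Chervonenkis class, so their empirical masses converge to their $P$-masses uniformly, almost surely (Vapnik and Chervonenkis 1971). Hence, almost surely, for all large $n$:

* every such slab contains at most $n/4$ observations;
* at most $n/4$ observations have norm above $M$.

Let $A$ be any $q$-set. Since $q>n/2$, the first property with $s=u'\bar y_A$ gives $u'\Sigma_Au\ge\eta^2n/4$ for all unit vectors $u$. By the second property, at least $n/4$ of the points indexed by $A$ have norm at most $M$. By (9), one of them satisfies $\rho_A(y_i)\le2\sqrt{k/n}$. Therefore
$$\max_A\rho_A(U_n)\le2\sqrt{\frac kn}+\frac{2(\|U_n\|+M)}{\eta\sqrt n}\longrightarrow0\qquad\text{almost surely}.$$
So eventually $\gamma=1$, that is, $T_n=U_n$. ∎

## 7. Scope

Theorem 1 determines the best guarantee that holds at all samples in $\mathcal X_d$. When $B<\lfloor (n-h+1)/2\rfloor$, it does not exclude higher values at particular samples.

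The estimators enumerate subsets of the data, and the bias bound (4) can be very large. I make no claim that they are efficiently computable or have small bias under contamination.

## References

Bonnesen, T. and Fenchel, W. (1934). *Theorie der konvexen Körper*. Springer, Berlin.

Chen, Z. and Cherapanamjeri, Y. (2023). Statistical barriers to affine-equivariant estimation. arXiv:2310.10758.

Davies, P. L. (1987). Asymptotic behaviour of S-estimates of multivariate location parameters and dispersion matrices. *Ann. Statist.* 15, 1269–1292.

Davies, P. L. and Gather, U. (2005). Breakdown and groups (with discussion and rejoinder). *Ann. Statist.* 33, 977–1035. arXiv:math/0508497 and math/0508505.

Davies, P. L. and Gather, U. (2007). The breakdown point: examples and counterexamples. *REVSTAT* 5, 1–17.

Donoho, D. L. (1982). *Breakdown properties of multivariate location estimators*. Ph.D. qualifying paper, Harvard University.

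Donoho, D. L. and Gasko, M. (1992). Breakdown properties of location estimates based on halfspace depth and projected outlyingness. *Ann. Statist.* 20, 1803–1827.

Gather, U. and Hilker, T. (1997). A note on Tyler's modification of the MAD for the Stahel–Donoho estimator. *Ann. Statist.* 25, 2024–2026.

Lopuhaä, H. P. and Rousseeuw, P. J. (1991). Breakdown points of affine equivariant estimators of multivariate location and covariance matrices. *Ann. Statist.* 19, 229–248.

Rado, R. (1942). A theorem on independence relations. *Quart. J. Math. Oxford* 13, 83–89.

Rousseeuw, P. J. (1984). Least median of squares regression. *J. Amer. Statist. Assoc.* 79, 871–880.

Rousseeuw, P. J. (2005). Discussion of "Breakdown and groups" by P. L. Davies and U. Gather. *Ann. Statist.* 33. arXiv:math/0508503.

Tyler, D. E. (1994). Finite sample breakdown points of projection based multivariate location and scatter statistics. *Ann. Statist.* 22, 1024–1044.

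Vapnik, V. N. and Chervonenkis, A. Ya. (1971). On the uniform convergence of relative frequencies of events to their probabilities. *Theory Probab. Appl.* 16, 264–280.

Zuo, Y. (2003). Projection-based depth functions and associated medians. *Ann. Statist.* 31, 1460–1490.

Zuo, Y. (2004). Projection-based affine equivariant multivariate location estimators with the best possible finite sample breakdown point. *Statist. Sinica* 14, 1199–1208.
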